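\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\LL}{\mathsf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ep}{\mathcal E_+}

\begin{document}

\title[Aperiodically modulated Jacobi operators]
{Localization and spectral phases of Jacobi operators with growing, aperiodically modulated coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
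We study Jacobi operators $J$ with coefficients $a_n=\alpha_n n^\kappa$, $b_n=(\beta_n-E)n^\kappa$, where $\kappa>0$, $E$ is a real parameter, and $\alpha_n$, $1/\alpha_n$, $\beta_n$ are bounded. The spectral type of $J$ is known when $\alpha_n,\beta_n$ are periodic. Here periodicity is dropped.

Our main result concerns arbitrary modulating sequences. For almost every $E$ at which their Lyapunov exponent exists and is positive, $J$ is self-adjoint, has pure point spectrum and is dynamically localized. Its eigenvectors decay exactly at the Lyapunov rate. The boundary condition is fixed, and neither randomness nor an arithmetic condition is required.

For analytic quasi-periodic modulations, with any irrational frequency and any phase, we determine the spectral type for almost every $E$. Apart from the absolutely continuous and discrete phases of the periodic theory, there is exactly one more: point spectrum dense in the whole line.
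\end{abstract}

\maketitle

\section{Overview}

\subsection{Modulated Jacobi matrices}

Let $\alpha_n$, $\beta_n$, $n\geq1$, be real sequences such that
\begin{equation}\label{eq:bd}
0<\inf\alpha_n\leq\sup\alpha_n<\infty,\qquad \sup|\beta_n|<\infty .
\end{equation}
For $\kappa>0$ and $E\in\R$ we put
\begin{equation}\label{eq:ab}
a_n=\alpha_n n^\kappa,\qquad b_n=(\beta_n-E)n^\kappa
\end{equation}
and consider the equation
\begin{equation}\label{eq:J}
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n .
\end{equation}
The spectral parameter is $z$, while $E$ is a part of the coefficients. We denote by $P_n(z)$ the solution for $n\geq 1$ with $P_0=0$, $P_1=1$; thus $\deg P_n=n-1$. The left-hand side of \eqref{eq:J}, with $u_0=0$, defines a symmetric operator $J_{\min}$ on the finitely supported vectors of $\ell^2(\mathbb N)$. The standard basis is $e_1,e_2,\ldots$.

We recall the classical alternative \cite{Akh,Te}. In the \emph{limit circle} case all solutions of \eqref{eq:J}, $n\geq2$, are square summable for all $z$. Then $J_{\min}$ is not essentially self-adjoint, and its self-adjoint extensions have discrete spectra. Otherwise we are in the \emph{limit point} case, and the closure $J$ of $J_{\min}$ is self-adjoint. Its spectral measure $\mu$ for the vector $e_1$ is then determined by its moments, $\spec J=\operatorname{supp}\mu$, and
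\begin{equation}\label{eq:sp}
\langle f(J)e_k,e_n\rangle=\int f(z)P_k(z)P_n(z)\,d\mu(z).
\end{equation}
The Carleman condition $\sum a_n^{-1}=\infty$, which here means $\kappa\leq1$, implies the limit point case.

The bounded Jacobi matrix $H$ with off-diagonal entries $\alpha_n$ and diagonal entries $\beta_n$ will be called the \emph{modulating matrix}. Its transfer matrices and Lyapunov exponent are
\begin{equation}\label{eq:T}
T_n=\frac1{\alpha_n}\begin{pmatrix}E-\beta_n&-1\\ \alpha_n^2&0\end{pmatrix},
\qquad
L(E)=\lim_{n\to\infty}\frac1n\log\|T_n\cdots T_1\| .
\end{equation}
Let $\Ep$ be the set of real $E$ for which this limit exists and is positive.

\subsection{Earlier results}

Periodic modulations were introduced by Janas and Naboko \cite{JN}, and a general theory was built by \'Swiderski and Trojan \cite{ST1,ST2,ST3}. For coefficients \eqref{eq:ab} the outcome is as follows. If $E$ is inside a band of $H$, then $J$ has purely absolutely continuous spectrum $\R$ for $\kappa\leq1$, and the limit circle case occurs for $\kappa>1$. If $E$ is in a gap, the spectrum is discrete. Band edges need a separate analysis; see \cite{ST3} and the references there. For constant modulations, Yafaev \cite{Ya} derived this picture, together with asymptotics of $P_n$, from a discrete Liouville--Green Ansatz.

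All these results use the convergence of the transfer matrices over one period. We ask what replaces the classification when there is no period. The spectrum of $H$ may then be a Cantor set, and it may contain points with $L(E)>0$, which have no periodic counterpart. We know of no published answer, even for $a_n=n^\kappa$, $b_n=(2g\cos2\pi n\omega-E)n^\kappa$ with irrational $\omega$. Dense point spectrum for growing coefficients was obtained by Breuer \cite{Br} for independent random perturbations of lower order. A different unbounded model, in which the weight itself is quasi-periodic, is studied in \cite{DLYY}.

Equation \eqref{eq:J} is essentially the equation for $H$ at the energy $E$, perturbed by the potential $-zn^{-\kappa}$. This perturbation is too large for the stability theorems of \cite{KLS,DLYZ}, which need exponential decay to preserve point spectrum. Moreover, it has to be controlled for all $z$ at once. On the absolutely continuous side, bounded variation of a decaying perturbation is not sufficient in general \cite{La}.

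\subsection{Main results}

Our first theorem assumes nothing about the modulation except \eqref{eq:bd}. ``Almost every'' always refers to Lebesgue measure.

\begin{theorem}\label{main1}
Let \eqref{eq:bd} hold and $\kappa>0$. For almost every $E\in\Ep$ the following is true.
\begin{enumerate}[\rm(i)]
\item The limit point case occurs, and $J$ has pure point spectrum. If $\kappa>1$, the spectrum is discrete.
\item For every eigenvalue $z$ of $J$,
\[
\lim_{n\to\infty}n^{-1}\log\big(|P_n(z)|+|P_{n+1}(z)|\big)=-L(E).
\]
\item For every $k\geq1$ and $s>0$ there is $C_{k,s}$ such that
\[
\sup_{t\in\R}|\langle e^{-itJ}e_k,e_n\rangle|\leq C_{k,s}\,n^{-s},\qquad n\geq1 .
\]
\end{enumerate}
\end{theorem}

For bounded operators, a positive Lyapunov exponent gives point spectrum only after averaging over a boundary condition or a similar local parameter \cite{SW}. No such averaging is made here, and $H$ itself need not have any eigenvalues. There is also no energy cut-off in (iii).

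By the subadditive ergodic theorem and Fubini's theorem, Theorem~\ref{main1} applies to almost every realization of any ergodic modulation. Suppose, for example, that $\alpha_n=1$ and that $\beta_n$ is non-deterministic, or is aperiodic and takes finitely many values. Then $\Ep$ has full measure \cite{Si,Ko2}, so $J$ is localized for almost every real $E$.

We turn to quasi-periodic modulations
\begin{equation}\label{eq:qp}
\alpha_n=\alpha(\theta+n\omega),\qquad \beta_n=\beta(\theta+n\omega),
\end{equation}
where $\alpha>0$ and $\beta$ are real functions on $\T=\R/\Z$ and $\omega$ is irrational. Let $H_\theta$ be the Jacobi operator in $\ell^2(\Z)$ with these entries. Its spectrum $\Sigma$ does not depend on $\theta$. Let $\LL(E)$ be the usual Lyapunov exponent, defined by averaging the logarithm in \eqref{eq:T} over $\theta$. It is positive outside $\Sigma$.

\begin{theorem}\label{main2}
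Let $\alpha>0$ and $\beta$ be real analytic. Fix any irrational $\omega$, any $\theta\in\T$ and any $\kappa>0$. For almost every $E\in\R$ the spectral type is given by the table
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
 & $\kappa\leq1$ & $\kappa>1$\\ \hline
$\LL(E)=0$ & absolutely continuous, $\spec J=\R$ & limit circle\\
$\LL(E)>0$, $E\in\Sigma$ & pure point, $\spec J=\R$ & discrete\\
$E\notin\Sigma$ & discrete & discrete
\end{tabular}
\end{center}
In the last two rows all conclusions of Theorem~\ref{main1} hold with $L(E)=\LL(E)$. In the absolutely continuous case $\mu$ has no singular part, its density is continuous and positive, and $P_n$ has asymptotics \eqref{eq:asym}.
\end{theorem}

For $\alpha=1$ and $\beta(x)=2g\cos2\pi x$, $g>0$, one has $\LL=\max\{0,\log g\}$ on $\Sigma$ \cite{BJ}, and $\Sigma$ has measure $4|1-g|$; see \cite{AK} and the references there. This gives the following statement.

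\begin{corollary}
Let $a_n=n^\kappa$, $b_n=(2g\cos2\pi(\theta+n\omega)-E)n^\kappa$, where $0<\kappa\leq1$, $\omega$ is irrational and $\theta$ is arbitrary. For almost every $E\in\Sigma$ we have $\spec J=\R$. The spectrum is purely absolutely continuous if $g<1$. If $g>1$, it is pure point, and the eigenvectors decay at the rate $\log g$.
\end{corollary}

This contrasts with the almost Mathieu operator $H_\theta$ itself, which has no eigenvalues for sufficiently Liouville $\omega$ \cite{AS}. We stress that both theorems allow a null set of exceptional $E$. We make no claim about these values, which may include the gap edges of $\Sigma$.

\subsection{Structure of the paper}

Sect.~2 contains elementary facts on finite Jacobi matrices and an outline of the method. Localization is proved in Sect.~3. In Sect.~4 we locate the point spectrum and finish the proof of Theorem~\ref{main1}. The case $\LL(E)=0$ and the proof of Theorem~\ref{main2} occupy Sect.~5.

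Positive constants $C,c$ may depend on $E$, $\kappa$ and the modulation. Intervals of sites consist of integers, and $|\Lambda|$ is the number of sites in $\Lambda$. For $x\in\R$ we write $\|x\|_\T=\dist(x,\Z)$.

\section{Scheme of the approach}

\subsection{Reduction to bounded coefficients}

Set $W=\diag(n^\kappa)$ and
\begin{equation}\label{eq:gam}
\gamma_n=\alpha_n\Big(\frac n{n+1}\Big)^{\kappa/2}=\alpha_n\Big(1-\frac\kappa{2n}+O(n^{-2})\Big).
\end{equation}
Let $K(z)$ be the bounded Jacobi matrix with off-diagonal entries $\gamma_n$ and diagonal entries $\beta_n-zn^{-\kappa}$. Then
\begin{equation}\label{eq:fac}
J_{\min}-z=W^{1/2}(K(z)-E)W^{1/2},
\end{equation}
and the substitution $v_n=n^{\kappa/2}u_n$ turns \eqref{eq:J} into
\begin{equation}\label{eq:K}
\gamma_{n-1}v_{n-1}+(\beta_n-E-zn^{-\kappa})v_n+\gamma_nv_{n+1}=0 .
\end{equation}
From now on $z$ is real unless stated otherwise.

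\subsection{Finite intervals}

Let $X$ be a Jacobi matrix with off-diagonal entries $\sa_n>0$ and real diagonal entries $\sbb_n$. Define $T_n$ by \eqref{eq:T} with these entries. Then $\det T_n=1$, and for a solution of $Xv=Ev$ the matrix $T_n$ maps $(v_n,\sa_{n-1}v_{n-1})$ to $(v_{n+1},\sa_nv_n)$. For $\Lambda=[p,p']$ let $X_\Lambda$ be the restriction of $X$ to $\Lambda$, and put
\[
T(\Lambda)=T_{p'}\cdots T_p,\qquad \Psi_X(\Lambda)=\log\|T(\Lambda)\|,
\]
\[
\Phi_X(\Lambda)=\log|\det(E-X_\Lambda)|-\sum_{n\in\Lambda}\log\sa_n .
\]
We call $\Lambda$ \emph{$\delta$-regular} for $X$ if $\dist(E,\spec X_\Lambda)\geq\delta$.

In this subsection the constants depend only on upper bounds for $\sa_n$, $1/\sa_n$ and $|\sbb_n-E|$ at the sites involved. Clearly, $0\leq\Psi_X(\Lambda)\leq C|\Lambda|$.

\begin{lemma}\label{fin}
Let $0<\delta\leq1/2$ and $\Lambda=[p,p']$.
\begin{enumerate}[\rm(i)]
\item If $\Lambda$ is $\delta$-regular, then $0\leq\Psi_X(\Lambda)-\Phi_X(\Lambda)\leq C\log\delta^{-1}$.
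\item If $\Lambda$ is split into two intervals $\Lambda_1,\Lambda_2$ and all three are $\delta$-regular, then
\[
|\Psi_X(\Lambda)-\Psi_X(\Lambda_1)-\Psi_X(\Lambda_2)|\leq C\log\delta^{-1}.
\]
\item If all subintervals of $\Lambda$ are $\delta$-regular and $Xv=Ev$ on $\Lambda$, then for $n\in\Lambda$
\[
|v_n|\leq\delta^{-C}\big(e^{-\Psi_X([p,n])}|v_{p-1}|+e^{-\Psi_X([n,p'])}|v_{p'+1}|\big).
\]
\item If $\Lambda$ is $\delta$-regular for $X$ and the entries of $X'$ with indices in $\Lambda$ differ from those of $X$ by at most $\delta/(6|\Lambda|)$, then $|\Psi_X(\Lambda)-\Psi_{X'}(\Lambda)|\leq C\log\delta^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=(E-X_\Lambda)^{-1}$, so that $\|G\|\leq\delta^{-1}$. Up to the factor $\prod_{n\in\Lambda}\sa_n^{-1}$, the entries of $T(\Lambda)$ are expressed through the determinants of $E-X$ on $\Lambda$ and on $\Lambda$ with one or both end points removed. By Cramer's rule this reads
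\[
T(\Lambda)=\pm e^{\Phi_X(\Lambda)}
\begin{pmatrix}1&-G_{pp}\\ \sa_{p'}^2G_{p'p'}&-\sa_{p'}^2(G_{pp}G_{p'p'}-G_{pp'}^2)\end{pmatrix},
\]
which proves (i).

The matrices $X_\Lambda$ and $X_{\Lambda_1}\oplus X_{\Lambda_2}$ differ by a matrix of rank two and norm at most $C$. Hence the ratio of the two determinants, taken in either order, is at most $(1+C/\delta)^2$ in modulus. This gives (ii) for $\Phi_X$, and by (i) for $\Psi_X$.

For (iii) we write $v_n=G_{np}\sa_{p-1}v_{p-1}+G_{np'}\sa_{p'}v_{p'+1}$. With $\Phi_X(\emptyset)=0$, Cramer's rule gives
\[
|G_{np}|=\sa_n^{-1}e^{\Phi_X([n+1,p'])-\Phi_X(\Lambda)},\qquad
|G_{np'}|=\sa_{p'}^{-1}e^{\Phi_X([p,n-1])-\Phi_X(\Lambda)} .
\]
It remains to use (i) and (ii).

In (iv) each eigenvalue moves by at most $\delta/(2|\Lambda|)$. So $\Lambda$ is $\delta/2$-regular for $X'$, and $|\Phi_X(\Lambda)-\Phi_{X'}(\Lambda)|\leq C$. Now apply (i).
\end{proof}

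The next lemma says that a large transfer matrix forces every solution to vary in size.

\begin{lemma}\label{tri}
Let $v\neq0$ be a real solution of $Xv=Ev$ on $\Lambda=[p,p']$, and let $R_n=\|(v_n,\sa_{n-1}v_{n-1})\|$ for $p\leq n\leq p'+1$. Then
\[
\|T(\Lambda)\|\leq C|\Lambda|\,(\max R_n/\min R_n)^2 .
\]
\end{lemma}

\begin{proof}
Let $O_n$ be the rotation taking $(1,0)$ to the direction of $(v_n,\sa_{n-1}v_{n-1})$. The matrix $O_{n+1}^{-1}T_nO_n$ is upper triangular. Its diagonal entries are $R_{n+1}/R_n$ and $R_n/R_{n+1}$, and its corner entry $t_n$ is bounded. The product of these matrices has diagonal entries $(R_{p'+1}/R_p)^{\pm1}$ and the corner entry $\sum_n t_nR_{p'+1}R_p/(R_{n+1}R_n)$.
\end{proof}

\subsection{Main steps}

Steps A--C concern the case $L(E)>0$, and step D the case $\LL(E)=0$.

A. We cut the half-line into short blocks. For almost every $E$ most blocks are regular for $H$. Therefore the growth of their transfer matrices survives \emph{every} polynomially small perturbation, and so it is uniform in $z$.

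B. It follows that a solution $P_n(z)$ of moderate growth is very small somewhere in $[N/2,N]$. Thus $z$ is very close to an eigenvalue $\lambda(E)$ of a truncation of $J_{\min}$ of size at most $N$.

C. As $E$ increases, $\lambda(E)$ decreases with speed at most $N^\kappa$. At a distant site $n$ this motion is damped by the factor $n^{-\kappa}$. Hence the diagonal of $K(\lambda(E))-E$ at distant sites is monotone in $E$, and Wegner's argument \cite{We} excludes distant resonances. The elimination of double resonances is a standard route to localization \cite{FMSS,BG}. What is specific here is that the growth of the weight supplies the required transversality.

D. We look for an approximate solution of \eqref{eq:K} as a product $\prod\zeta_k$ with a summable relative remainder, and express the spectral density through a Wronskian, as in \cite{Ya}. The factors $\zeta_k$ are built by successive corrections, in the spirit of \cite{HL}, from a solution of the quasi-periodic Riccati equation. Each correction solves a cohomological equation, which we treat for all irrational frequencies.

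\section{Positive Lyapunov exponent: localization}

In this section only \eqref{eq:bd} is assumed. We fix
\[
\sigma=\tfrac1{10}\min\{\kappa,1\},\qquad M=\lceil2^{1/\kappa}\rceil .
\]

\subsection{Typical values of the parameter}

Put $n_1=1$, $n_{j+1}=n_j+\lceil n_j^\sigma\rceil$, and call $B_j=[n_j,n_{j+1}-1]$ \emph{blocks}. The interval $[1,N]$ meets $O(N^{1-\sigma})$ blocks. A block $B_j$ is \emph{resonant} if it is not $n_j^{-3\sigma}$-regular for $H$. Let $J_k=J_k(E)$ be the restriction of $J_{\min}$ to $[1,k]$.

\begin{lemma}\label{typ}
Almost every $E\in\R$ has the following properties.
\begin{enumerate}[\rm(a)]
\item For all large $N$, every interval in $[1,N]$ is $N^{-5}$-regular for $H$.
\item The total length of the resonant blocks meeting $[1,N]$ is $o(N)$.
\item For all large $N$, all $k\leq N$ and all $\lambda\in\spec J_k(E)$, every interval in $[MN,N^2]$ is $N^{-10}$-regular for $K(\lambda)$.
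\end{enumerate}
\end{lemma}

\begin{proof}
An interval $\Lambda$ fails to be $\delta$-regular for $H$ on a set of $E$ of measure at most $2\delta|\Lambda|$. So (a) fails at a given $N$ on a set of measure at most $2N^{-2}$, and the Borel--Cantelli lemma applies.

Similarly, $B_j$ is resonant on a set of measure at most $4n_j^{-2\sigma}$. Hence the sum of $|B_j|/n_j$ over the resonant blocks has a finite integral in $E$. It is therefore finite almost everywhere, and (b) follows from Kronecker's lemma.

To prove (c), let $\lambda(E)$ be the $i$-th smallest eigenvalue of the matrix $J_k(E)=J_k(0)-EW_{[1,k]}$. By the min-max principle,
\[
0\leq\lambda(E)-\lambda(E')\leq k^\kappa(E'-E),\qquad E<E'.
\]
If $n\geq MN$ and $k\leq N$, then $k^\kappa n^{-\kappa}\leq1/2$, whence
\begin{equation}\label{eq:mon}
\big(E'+\lambda(E')n^{-\kappa}\big)-\big(E+\lambda(E)n^{-\kappa}\big)\geq(E'-E)/2 .
\end{equation}
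Let $\Lambda\subset[MN,N^2]$. By \eqref{eq:mon}, each ordered eigenvalue of $K(\lambda(E))_\Lambda-E$ decreases in $E$ with speed at least $1/2$. One of them belongs to $(-\delta,\delta)$ only on a set of $E$ of measure at most $4\delta|\Lambda|\leq4\delta N^2$. There are at most $N^2$ pairs $(k,i)$ and at most $N^4$ intervals. For $\delta=N^{-10}$ the total measure is at most $4N^{-2}$, which is summable.
\end{proof}

We call $E$ \emph{typical} if (a), (b) and (c) hold. Until the end of this section we fix a typical $E\in\Ep$ and write $L=L(E)$.

\subsection{Small perturbations of the modulating matrix}

Let us say that $X$ is \emph{close to $H$} on an interval $I$ if
\[
|\sa_n-\alpha_n|,\ |\sbb_n-\beta_n|\leq\min\{n^{-5\sigma},\tfrac12\inf_k\alpha_k\},\qquad n\in I .
\]
By \eqref{eq:gam}, for large $N$,
\begin{equation}\label{eq:close}
K(z)\ \text{is close to $H$ on $[N/2,\infty)$ whenever } |z|\leq N^\sigma .
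\end{equation}

\begin{lemma}\label{stab}
As $N\to\infty$, uniformly in intervals $I\subset[1,N]$ and in matrices $X$ close to $H$ on $I$,
\begin{equation}\label{eq:stab}
\sum_{B_j\subset I}\Psi_X(B_j)=L|I|+o(N).
\end{equation}
\end{lemma}

\begin{proof}
By property (a) and Lemma~\ref{fin}(ii), for $n_j\leq N+1$,
\[
\sum_{i<j}\Psi_H(B_i)=\Psi_H([1,n_j-1])+O(N^{1-\sigma}\log N)=Ln_j+o(N).
\]
The blocks contained in $I$ cover all but $O(N^\sigma)$ of its sites. Subtracting two such relations, we get \eqref{eq:stab} for $X=H$.

Now replace $H$ by $X$. For large $j$ we have $n_j^{-5\sigma}\leq n_j^{-3\sigma}/(6|B_j|)$. So by Lemma~\ref{fin}(iv) each non-resonant block changes the sum by $O(\log N)$, which is $o(N)$ in total. A resonant block changes it by at most $C|B_j|$, which is $o(N)$ in total by property (b).
\end{proof}

\begin{lemma}\label{bar}
Fix $\eta>0$. For all large $N$ the following holds. Let $I\subset[1,N]$, $|I|\geq\eta N$, and let $X$ be close to $H$ on $I$. Then some block $B$ in the interior of $I$ satisfies $\Psi_X(B)\geq cN^\sigma$, where $c=c(\eta)>0$. Moreover, if a real sequence $v$ satisfies $Xv=Ev$ in the interior of $I$, then there are $k,k+1\in I$ with
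\begin{equation}\label{eq:bar}
|v_k|+|v_{k+1}|\leq\exp(-N^{\sigma/2})\max_{n\in I}|v_n| .
\end{equation}
\end{lemma}

\begin{proof}
For the interior of $I$ the sum \eqref{eq:stab} is at least $L\eta N/2$, and it has $O(N^{1-\sigma})$ terms. This gives $B$. Estimate \eqref{eq:bar} follows from Lemma~\ref{tri} applied to $B$.
\end{proof}

\subsection{Decay of the polynomial solution}

Let $S_N$ be the set of real $z$ such that
\[
|z|\leq N^\sigma\quad\text{and}\quad |P_k(z)|\leq\exp(N^{\sigma/4})\ \text{ for all } k\leq N .
\]

\begin{lemma}\label{far}
For large $N$ and $z\in S_N$, every interval in $[MN,N^2]$ is $\frac12N^{-10}$-regular for $K(z)$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:close}, Lemma~\ref{bar} applies to $X=K(z)$, $I=[N/2,N]$ and $v_n=n^{\kappa/2}P_n(z)$. It yields $k<N$ with
\[
a_k|P_{k+1}(z)|\leq CN^{3\kappa/2}\exp(N^{\sigma/4}-N^{\sigma/2})\leq N^{-11}.
\]
The vector $u=(P_1(z),\ldots,P_k(z))$ has norm at least $1$, and we have $(J_k-z)u=-a_kP_{k+1}(z)e_k$. Hence $|z-\lambda|\leq N^{-11}$ for some $\lambda\in\spec J_k$. Since $\|K(z)-K(\lambda)\|\leq|z-\lambda|$, the claim follows from property (c).
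\end{proof}

\begin{proposition}\label{key}
Put $N=\lceil n^{2/3}\rceil$ and $p=MN$. As $n\to\infty$, uniformly in $z\in S_N$,
\begin{equation}\label{eq:key1}
\Psi_{K(z)}([p,n])=Ln+o(n)
\end{equation}
and
\begin{equation}\label{eq:key2}
|P_n(z)|\leq e^{-Ln+o(n)}\big(|P_{p-1}(z)|+|P_{2n+1}(z)|\big).
\end{equation}
\end{proposition}

\begin{proof}
For large $n$ we have $[p,2n]\subset[MN,N^2]$. On this interval $K(z)$ is close to $H$, and all subintervals are $\frac12N^{-10}$-regular by Lemma~\ref{far}. Cut $[p,n]$ into blocks and at most two shorter pieces. By Lemma~\ref{fin}(ii),
\[
\Psi_{K(z)}([p,n])=\sum_{B_j\subset[p,n]}\Psi_{K(z)}(B_j)+O(n^{1-\sigma}\log n)+O(n^\sigma).
\]
Since $p=o(n)$, Lemma~\ref{stab} gives \eqref{eq:key1}. In the same way $\Psi_{K(z)}([n,2n])=Ln+o(n)$. Now apply Lemma~\ref{fin}(iii) on $[p,2n]$ to $v_k=k^{\kappa/2}P_k(z)$. All powers of $n$ are absorbed by $e^{o(n)}$.
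\end{proof}

\begin{theorem}\label{loc}
For every typical $E\in\Ep$ the limit point case occurs, $J$ has pure point spectrum, and assertions {\rm(ii)}, {\rm(iii)} of Theorem~\ref{main1} hold.
\end{theorem}

\begin{proof}
In the limit circle case all solutions of \eqref{eq:K} with $z=0$ would be $O(n^{\kappa/2})$. Then the transfer matrices of $K(0)$ over all subintervals of $[1,N]$ would be $O(N^\kappa)$. This contradicts the first assertion of Lemma~\ref{bar}.

The measure $\mu$ has finite moments of all orders, and $\int P_k^2\,d\mu=1$. By Chebyshev's inequality,
\[
\mu(\R\setminus S_N)\leq\mu(\{|z|>N^\sigma\})+N\exp(-2N^{\sigma/4})=O(N^{-s})
\]
for every $s$. We use \eqref{eq:key2} on $S_N$ and H\"older's inequality on its complement:
\begin{equation}\label{eq:corr}
\int|P_kP_n|\,d\mu\leq2e^{-Ln+o(n)}+\|P_k\|_{L^4(\mu)}\,\mu(\R\setminus S_N)^{1/4}.
\end{equation}
The right-hand side decays faster than any power of $n$. By \eqref{eq:sp} this proves (iii).

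For $k=1$, estimate \eqref{eq:corr} shows that $\sum_n|P_n(z)|<\infty$ for $\mu$-almost all $z$. Each such $z$ is an eigenvalue of $J$. So $\mu$ is carried by a countable set.

Finally, let $z$ be any eigenvalue. Then $P_n(z)$ is bounded, $z\in S_N$ for all large $N$, and \eqref{eq:key2} gives $|P_n(z)|\leq e^{-Ln+o(n)}$. On the other hand, by \eqref{eq:key1},
\[
\Psi_{K(z)}([1,n])\leq C(z)p+\Psi_{K(z)}([p,n])=Ln+o(n).
\]
A unimodular $2\times2$ matrix has the same norm as its inverse. Therefore $|P_n(z)|+|P_{n+1}(z)|\geq e^{-Ln-o(n)}$, and (ii) follows.
\end{proof}

\section{Positive Lyapunov exponent: location of the spectrum}

We first treat $\kappa>1$ for arbitrary modulations, and then pass to the quasi-periodic case.

\subsection{The non-Carleman case}

\begin{proposition}\label{disc}
Let \eqref{eq:bd} hold and $\kappa>1$. For almost every $E$ at which the limit point case occurs, $J$ has discrete spectrum.
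\end{proposition}

\begin{proof}
Fix an integer $Z>0$. Let $d_k(E)$ be the number of eigenvalues of $J_k(E)$ in $[-Z,Z]$. Let $E_i(z)$ be the ordered eigenvalues of $K(z)_{[1,k]}$; they decrease in $z$. By \eqref{eq:fac} and Sylvester's law of inertia, $d_k(E)$ is the number of $i$ with $E_i(Z)\leq E\leq E_i(-Z)$. Taking traces, we find that
\[
\int_\R d_k(E)\,dE=\sum_i\big(E_i(-Z)-E_i(Z)\big)=2Z\sum_{n\leq k}n^{-\kappa}\leq CZ .
\]
By Fatou's lemma, $\liminf_k d_k(E)<\infty$ for almost every $E$. Each moment of the spectral measure of $J_k$ for $e_1$ equals that of $\mu$ once $k$ is large. So in the limit point case these measures converge weakly to $\mu$. Hence $\operatorname{supp}\mu$ has at most $\liminf_k d_k(E)$ points in $(-Z,Z)$.
\end{proof}

Lemma~\ref{typ}, Theorem~\ref{loc} and Proposition~\ref{disc} together prove Theorem~\ref{main1}.

\subsection{The Lyapunov exponent at an individual phase}

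In the rest of this section we assume \eqref{eq:qp} with Lipschitz $\alpha>0$ and $\beta$. We use the following standard facts \cite{Te}. For every $\theta$ the normalized eigenvalue counting measures $\nu_n$ of $H_{[1,n]}$ converge weakly to the density of states $\nu$. The function $\cN(E)=\nu((-\infty,E])$ is continuous. The Thouless formula
\begin{equation}\label{eq:Th}
\LL(E)=\int\log|E-t|\,d\nu(t)-\int_\T\log\alpha(x)\,dx
\end{equation}
holds for real and complex $E$.

The ergodic theorem gives $L=\LL$ for almost all pairs $(\theta,E)$. We need this for every $\theta$.

\begin{proposition}\label{phase}
For every $\theta$, the limit $L(E)$ exists and equals $\LL(E)$ for almost every $E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{typ}(a) and Lemma~\ref{fin}(i), it suffices to find the limit of
\[
n^{-1}\Phi_H([1,n])=\int\log|E-t|\,d\nu_n(t)-n^{-1}\sum_{k\leq n}\log\alpha_k .
\]
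We will show that, for almost every $E$,
\begin{equation}\label{eq:Hol}
\sup_n\nu_n([E-\delta,E+\delta])\leq C(E)\,\delta^{1/4},\qquad\delta=2^{-j},\ j\geq1 .
\end{equation}
Then $\log|E-t|$ is uniformly integrable with respect to the measures $\nu_n$, and the limit is \eqref{eq:Th}.

Divide $\T$ into $2^j$ half-open arcs of length $\delta$. Number them $A_1,A_2,\ldots$ in the order in which the orbit $\theta+i\omega$, $i\geq0$, first enters them. Suppose that the points with $0\leq i<n$ meet exactly $s$ arcs. We claim that no arc contains more than $10n/s$ of these points.

Indeed, we can select at least $s/5$ times $i<n$ whose orbit points are at mutual distances at least $2\delta$. If an arc is visited $t$ times, the differences from the first visit give $t$ integers $d\in[0,n)$ with $\|d\omega\|_\T<\delta$. All the sums $i+d$ are distinct and lie in $[0,2n)$. So $ts/5\leq2n$, as claimed.

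Let $\ell=\lceil\delta^{-1/4}\rceil$. Put $h_r(E)=1$ if $(H_x)_{[1,\ell]}$ has an eigenvalue in $[E-\delta,E+\delta]$ for some $x\in A_r$, and $h_r(E)=0$ otherwise. The Lipschitz condition gives $\int h_r\,dE\leq C\ell\delta$. For $n>\ell^2$ cut $[1,n]$ into intervals of length $\ell$ and a remainder. Each cut is a perturbation of rank two. Therefore, by the claim,
\[
\nu_n([E-\delta,E+\delta])\leq\frac C\ell+\frac{10\ell}s\sum_{r\leq s}h_r(E)\leq\frac C\ell+10\ell\sum_{r\leq2^j}\frac{h_r(E)}r .
\]
Thus the left-hand side of \eqref{eq:Hol} is at most $C\delta^{1/4}+g_j(E)$, where
\[
g_j(E)=\sum_{n\leq\ell^2}\nu_n([E-\delta,E+\delta])+10\ell\sum_{r\leq2^j}\frac{h_r(E)}r .
\]
Since $\int g_j\,dE\leq Cj\ell^2\delta\leq Cj2^{-j/2}$, the series $\sum_j2^{j/4}g_j(E)$ converges almost everywhere. This proves \eqref{eq:Hol}.
\end{proof}

\subsection{Discrete and dense point spectra}

\begin{proposition}\label{gap}
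If $E\notin\Sigma$ and the limit point case occurs, then $J$ has discrete spectrum.
\end{proposition}

\begin{proof}
Let $d=\dist(E,\Sigma)$ and fix $z$. If $N$ is large, then $\|(K(z)-E)v\|\geq\frac d2\|v\|$ for all finitely supported $v$ vanishing on $[1,N]$. By \eqref{eq:fac} and $W\geq1$, the same inequality holds for $J-z$. So $J-z$ is bounded below on a subspace of finite codimension in its domain, and $z$ is not in the essential spectrum.
\end{proof}

Let $q_k$ be the denominators of the continued fraction convergents of $\omega$. Recall that
\begin{equation}\label{eq:cf}
q_{k+2}\geq2q_k,\qquad\|q_k\omega\|_\T\leq\frac1{q_{k+1}},\qquad\|l\omega\|_\T\geq\frac1{2q_k}\ \text{ for }0<|l|<q_k .
\end{equation}
Also, any $q_k$ consecutive points of an orbit come within $2/q_k$ of every point of $\T$.

For $0<\eta<1$ let $Y_N(\eta)$ be the set of $E'\in\R$ such that $\|(K(0)-E')\psi\|\leq N^{-2}$ for some unit vector $\psi$ supported in $[N,(1+\eta)N]$. This set does not depend on $E$.

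\begin{lemma}\label{quasi}
If $E\in\Sigma\cap\Ep$ is typical, then $\liminf_N N\dist(E,Y_N(\eta))<\infty$.
\end{lemma}

\begin{proof}
Let $\ell=q_k$ be large, and take a unit vector $f\in\ell^2(\Z)$ with $\|(H_\theta-E)f\|\leq1/\ell$. For $j\in\Z$ put $t_j(n)=\max\{0,1-2|n-j|/\ell\}$. Then
\[
\sum_j\|t_jf\|^2\geq c\ell,\qquad\sum_j\|(H_\theta-E)t_jf\|^2\leq C/\ell .
\]
Choosing a suitable $j$ and translating, we get a phase $x$ and a unit vector $\phi$ supported in $[1,\ell]$ with $\|(H_x-E)\phi\|\leq C/\ell$.

Set $N=\lceil7\ell/\eta\rceil$ and split $\Lambda=[N,N+6\ell-1]$ into three consecutive intervals $I_1,I_2,I_3$ of length $2\ell$. There is $i$ such that $[i+1,i+\ell]\subset I_2$ and $\|\theta+i\omega-x\|_\T\leq2/\ell$. We translate $\phi$ by $i$ and keep its name. By the Lipschitz condition and \eqref{eq:gam},
\[
\|(K(0)_\Lambda-E)\phi\|\leq C_1/\ell .
\]
The eigenvectors of $K(0)_\Lambda$ with eigenvalues in $[E-2C_1/\ell,E+2C_1/\ell]$ carry at least $3/4$ of $\|\phi\|^2$. Hence one of them, a real unit vector $\psi$ with eigenvalue $E'$, satisfies $|\langle\psi,\phi\rangle|^2\geq1/(8\ell)$.

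The matrix $X=K(0)+E-E'$ is close to $H$ on $\Lambda$, and $X\psi=E\psi$ in the interior of $\Lambda$. Apply Lemma~\ref{bar}, with $2N$ in place of $N$, on $I_1$ and on $I_3$. We obtain pairs of sites $k_1,k_1+1\in I_1$ and $k_3,k_3+1\in I_3$ at which $|\psi|\leq\exp(-N^{\sigma/2})$. Let $\psi'$ equal $\psi$ on $[k_1+1,k_3]$ and zero elsewhere. Then
\[
\|\psi'\|^2\geq1/(8\ell),\qquad\|(K(0)-E')\psi'\|\leq C\exp(-N^{\sigma/2}).
\]
So $E'\in Y_N(\eta)$ for large $k$, while $|E-E'|\leq C(\eta)/N$.
\end{proof}

\begin{theorem}\label{dense}
If $\kappa\leq1$, then $\spec J=\R$ for almost every $E\in\Sigma\cap\Ep$.
\end{theorem}

\begin{proof}
We use a density argument of the type introduced by Cassels \cite{Cas}. Fix rational numbers $z$ and $\eta\in(0,1)$ and an integer $N_0$. Let $A$ be the set of typical $E\in\Sigma\cap\Ep$ such that
\[
\dist(E+zN^{-\kappa},Y_N(\eta))\geq\eta N^{-\kappa}\quad\text{for all }N\geq N_0 .
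\]
Let $E\in A$. By Lemma~\ref{quasi}, for infinitely many $N$ there is $E'\in Y_N(\eta)$ with $|E-E'|\leq CN^{-\kappa}$. The open interval of radius $\eta N^{-\kappa}$ about $E'-zN^{-\kappa}$ is disjoint from $A$, and it lies within $(C+|z|+\eta)N^{-\kappa}$ of $E$. Thus $A$ has no density points, and so it is a null set.

Consequently, for almost every $E\in\Sigma\cap\Ep$ and all rational $z,\eta$, there are arbitrarily large $N$ and $E'\in Y_N(\eta)$ with $|E+zN^{-\kappa}-E'|<\eta N^{-\kappa}$. Let $\psi$ be the corresponding unit vector. On its support $|n^{-\kappa}-N^{-\kappa}|\leq\eta N^{-\kappa}$, whence
\[
\|(K(z)-E)\psi\|\leq(2+|z|)\eta N^{-\kappa}.
\]
By \eqref{eq:fac}, the vector $u=W^{-1/2}\psi$ satisfies $\|(J-z)u\|\leq3(2+|z|)\eta\|u\|$. Since $\eta$ is arbitrary, every rational $z$ belongs to $\spec J$.
\end{proof}

\section{Zero Lyapunov exponent}

Throughout this section we assume \eqref{eq:qp} and write $x_n=\theta+n\omega$.

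\subsection{The Riccati equation}

We look for a function $m$ on $\T$ with $\Im m>0$ such that
\begin{equation}\label{eq:Ric}
\alpha(x)m(x)+\frac{\alpha(x-\omega)}{m(x-\omega)}+\beta(x)-E=0 .
\end{equation}
The imaginary part of this equation is
\begin{equation}\label{eq:ImR}
\alpha(x)\Im m(x)=\alpha(x-\omega)\Im m(x-\omega)\,|m(x-\omega)|^{-2}.
\end{equation}
Put $\varphi=\arg m\in(0,\pi)$ and $\rho=\pi^{-1}\int_\T\varphi\,dx$. We will need the condition
\begin{equation}\label{eq:ar}
\|q_k\rho\|_\T\geq k^{-2}\quad\text{for all large }k .
\end{equation}
By the Borel--Cantelli lemma, almost every number $\rho$ satisfies it.

The following result is due to Avila, Fayad and Krikorian; see Lemma~1.4 of \cite{AFK} and the end of the proof of Theorem~1.2 there.

\begin{theorem}[\cite{AFK}]\label{AFK}
For every irrational $\omega$ there is a set $\mathcal P\subset[0,1)$ of full measure with the following property. Let $A:\T\to SL(2,\R)$ be real analytic and homotopic to a constant, and let the fibered rotation number of the cocycle $(\omega,A)$ belong to $\mathcal P$. If $B(x+\omega)A(x)B(x)^{-1}\in SO(2)$ almost everywhere for some square integrable $B:\T\to SL(2,\R)$, then the same holds for some real analytic $B$.
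\end{theorem}

\begin{proposition}\label{ric}
Let $\alpha,\beta$ be real analytic. For almost every $E$ with $\LL(E)=0$, equation \eqref{eq:Ric} has a smooth solution with $\Im m>0$ satisfying \eqref{eq:ar}.
\end{proposition}

\begin{proof}
We recall the argument of Kotani and of Deift and Simon \cite{Si,DS} in the form needed for Jacobi matrices. For $y>0$ let $m_y(x)=\psi_1/\psi_0$, where $H_x\psi=(E+iy)\psi$ and $\psi$ is square summable at $-\infty$. This is a Herglotz function of $E+iy$. It solves \eqref{eq:Ric} with $E+iy$ in place of $E$, and $\int\log|m_y|\,dx=\LL(E+iy)$. Identity \eqref{eq:ImR} now holds with $y$ subtracted on the left. Integrating its logarithm, we get
\[
\int_\T\frac{y\,dx}{\alpha\Im m_y}\leq-\int_\T\log\Big(1-\frac y{\alpha\Im m_y}\Big)dx=2\LL(E+iy).
\]
By \eqref{eq:Th}, $\LL(E+iy)/y\to\pi\cN'(E)<\infty$ as $y\to0$ for almost every $E$ with $\LL(E)=0$. For almost every $E$, the functions $m_y(x)$ also have finite non-zero limits $m_0(x)$ for almost all $x$. Fatou's lemma gives $\int(\alpha\Im m_0)^{-1}dx\leq2\pi\cN'(E)$. In particular, $\cN'(E)>0$. By \eqref{eq:ImR}, the function $(1+|m_0|^2)/\Im m_0$ is integrable.

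Let $A(x)$ be the matrix \eqref{eq:T} with entries $\alpha(x),\beta(x)$; it is homotopic to a constant. Equation \eqref{eq:Ric} says that the M\"obius map $A(x)$ takes $s(x)=m(x-\omega)/\alpha(x-\omega)$ to $s(x+\omega)$. A matrix $B\in SL(2,\R)$ taking $s$ to $i$ has squared Hilbert--Schmidt norm $(1+|s|^2)/\Im s$. So $m_0$ produces a square integrable conjugacy to rotations. Conversely, an analytic conjugacy $B$ produces the analytic solution of \eqref{eq:Ric} given by $s(x)=B(x)^{-1}\cdot i$.

By Sturm oscillation theory, the fibered rotation number of $A$ is $(1-\cN(E))/2$. Also $\rho=1-\cN(E)$ for any continuous solution $m$. Indeed, $\Im\prod_{k<n}m(x_k)$ is a real solution for $H_\theta$, and its sign changes have density $\rho$.

It remains to note that $\cN$ maps $\nu$ to Lebesgue measure on $[0,1]$. So the preimage of a null set has $\nu$-measure zero, and it meets $\{\cN'>0\}$ in a Lebesgue null set. Hence Theorem~\ref{AFK} applies, and \eqref{eq:ar} holds, for almost every $E$ under consideration.
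\end{proof}

\subsection{A cohomological equation}

Define
\[
(Uf)(x)=e^{-2i\varphi(x-\omega)}f(x-\omega).
\]
For Liouville $\omega$ the function $\varphi$ need not be cohomologous to a constant, so $I-U$ cannot be inverted by Fourier series. Instead we pass to the iterates $U^{q_k}$, a device also used in \cite{FK,AFK}.

\begin{lemma}\label{coh}
Let $\varphi\in C^\infty(\T)$ be real and let \eqref{eq:ar} hold. Then $I-U$ maps $C^\infty(\T)$ onto itself.
\end{lemma}

\begin{proof}
We have $U^{q_k}=h_kV_k$, where $(V_kf)(x)=f(x-q_k\omega)$ and
\[
h_k=e^{-2i\varphi_k},\qquad\varphi_k(x)=\sum_{j=1}^{q_k}\varphi(x-j\omega).
\]
Let us first check that, for every integer $s\geq0$,
\begin{equation}\label{eq:DK}
\|\varphi_k-\pi q_k\rho\|_{C^s}\leq C_s2^{-k/4}.
\end{equation}
In passing from $\varphi$ to $\varphi_k$, the Fourier coefficient with index $l\neq0$ is multiplied by a number of modulus $t_l=|\sin\pi lq_k\omega|/|\sin\pi l\omega|\leq q_k$. By \eqref{eq:cf}, $t_l\leq\pi|l|q_i/q_{k+1}$ if $|l|<q_i$. Taking $i=k$, we see that $t_l\leq\pi|l|$ for all $l$. Now take $i=\lfloor k/2\rfloor$. The modes $|l|<q_i$ contribute $O(q_i/q_{k+1})$. The other modes contribute $O(1/q_i)$, because $\varphi$ is smooth. Both quantities are $O(2^{-k/4})$, which proves \eqref{eq:DK}.

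It follows from \eqref{eq:ar} and \eqref{eq:DK} that $|1-h_k|\geq k^{-2}$ for large $k$. Therefore, with $g_k=(1-h_k)^{-1}$,
\begin{equation}\label{eq:hg}
\|h_k\|_{C^s}\leq C_s,\qquad\|g_k\|_{C^s}\leq C_sk^{2s+2}.
\end{equation}
Let $\|\cdot\|_s$ be the norm of the Sobolev space $\mathsf H^s(\T)$. By \eqref{eq:cf},
\begin{equation}\label{eq:V}
\|(V_k-I)f\|_s\leq Cq_{k+1}^{-1}\|f\|_{s+1}.
\end{equation}
If $f\in\mathsf H^1$ and $Uf=f$, then $f=g_kh_k(V_k-I)f$, so $\|f\|_0\leq Ck^2q_{k+1}^{-1}\|f\|_1\to0$. Thus $I-U$ is injective on $\mathsf H^1$.

Define the operators
\[
Q_k=(I+U+\cdots+U^{q_k-1})g_k,\qquad D_k=h_k(V_k-I)g_k .
\]
Then $(I-U)Q_k=(I-h_kV_k)g_k=I-D_k$. Fix $s\geq1$, put $t=3s+4$, and let $k_0$ be large. Let $\Delta_k$ be the projection onto the Fourier modes with $q_k^{1/2}\leq|l|<q_{k+1}^{1/2}$ for $k>k_0$, and onto those with $|l|<q_{k_0+1}^{1/2}$ for $k=k_0$. By \eqref{eq:hg} and \eqref{eq:V},
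\[
\|D_k\Delta_kf\|_t\leq C_tk^{2t+4}q_{k+1}^{-1/2}\|f\|_t,\qquad k\geq k_0 .
\]
Next, $\|U^jf\|_s\leq C_sq_k^s\|f\|_s$ for $0\leq j\leq q_k$. Hence, for $k>k_0$,
\[
\|Q_k\Delta_kf\|_s\leq C_sk^{2s+2}q_k^{s+1}\|\Delta_kf\|_s\leq C_sk^{2s+2}q_k^{-1}\|f\|_t .
\]
Since $q_k$ grows at least exponentially, $Q=\sum_{k\geq k_0}Q_k\Delta_k$ is bounded from $\mathsf H^t$ to $\mathsf H^s$. For the same reason $D=\sum_{k\geq k_0}D_k\Delta_k$ has norm at most $1/2$ on $\mathsf H^t$ if $k_0$ is large enough.

We have $(I-U)Q=I-D$. So for smooth $f$ the function $Q(I-D)^{-1}f\in\mathsf H^s$ is mapped to $f$ by $I-U$. By injectivity it does not depend on $s$, and hence it is smooth.
\end{proof}

The linearization of \eqref{eq:Ric} at $m$ is the operator
\[
(\mathcal Lf)(x)=\alpha(x)f(x)-\alpha(x-\omega)m(x-\omega)^{-2}f(x-\omega).
\]
By \eqref{eq:ImR}, $\mathcal L(f\Im m)=\alpha\Im m\cdot(I-U)f$. So under the assumptions of Lemma~\ref{coh} the operator $\mathcal L$ also maps $C^\infty(\T)$ onto itself.

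\subsection{The Ansatz}

In this subsection and the next one we suppose that $\alpha,\beta$ are smooth, and that \eqref{eq:Ric} has a smooth solution with $\Im m>0$ satisfying \eqref{eq:ar}. All estimates are uniform for $z$ in a fixed compact interval.

\begin{lemma}\label{ans}
Let $d=\lfloor1/\kappa\rfloor$. There are $m_1,\ldots,m_d,m_*\in C^\infty(\T)$ such that, for
\begin{equation}\label{eq:zeta}
\zeta_n(z)=m(x_n)+\sum_{j=1}^d(zn^{-\kappa})^jm_j(x_n)+n^{-1}m_*(x_n),
\end{equation}
the remainder
\[
r_n=\gamma_n\zeta_n+\gamma_{n-1}\zeta_{n-1}^{-1}+\beta_n-E-zn^{-\kappa}
\]
is $O(n^{-1-\varepsilon})$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
For small $w$ and $t$ put $\tilde m(x)=m(x)+\sum_{j=1}^dw^jm_j(x)+tm_*(x)$ and
\[
F(x;w,t)=\Big(1-\frac{\kappa t}2\Big)\Big(\alpha(x)\tilde m(x)+\frac{\alpha(x-\omega)}{\tilde m(x-\omega)}\Big)+\beta(x)-E-w .
\]
By \eqref{eq:Ric}, $F(x;0,0)=0$. For $1\leq j\leq d$, the Taylor coefficient of $F$ at $w^jt^0$ is $\mathcal Lm_j$ plus a smooth function depending only on $m_1,\ldots,m_{j-1}$. The coefficient at $w^0t^1$ is $\mathcal Lm_*-\kappa(E-\beta)/2$. Since $\mathcal L$ is onto, we can choose $m_1,\ldots,m_d,m_*$ successively so that all these coefficients vanish. Then $F=O(|w|^{d+1}+|wt|+t^2)$.

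By \eqref{eq:gam} and the relation $(n-1)^{-\kappa}-n^{-\kappa}=O(n^{-1-\kappa})$,
\[
r_n=F(x_n;zn^{-\kappa},n^{-1})+O(n^{-1-\kappa}+n^{-2}).
\]
It remains to observe that $(d+1)\kappa>1$.
\end{proof}

Choose $N_0$ so that $\Im\zeta_n\geq c>0$ for $n\geq N_0$, and set
\begin{equation}\label{eq:A}
\cA_n=\prod_{k=N_0}^{n-1}\zeta_k,\qquad\vartheta_n(z)=\sum_{k=N_0}^{n-1}\arg\zeta_k(z).
\end{equation}
For $n>N_0$, substituting $\cA_n$ for $v_n$ in the left-hand side of \eqref{eq:K} gives $r_n\cA_n$.

\begin{lemma}\label{wr}
Let $v\neq0$ be a real solution of \eqref{eq:K} for $n\geq2$ that depends continuously on $z$. Then the sequences
\[
I_n=\gamma_n|\cA_n|^2\Im\zeta_n,\qquad\xi_n=\gamma_n\cA_n(\zeta_nv_n-v_{n+1})
\]
converge uniformly to continuous limits $I_\infty>0$ and $\xi_\infty\neq0$. Moreover,
\begin{equation}\label{eq:v}
v_n=I_n^{-1}\Im(\xi_n\overline{\cA_n}).
\end{equation}
In particular, $v$ is bounded.
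\end{lemma}

\begin{proof}
Formula \eqref{eq:v} is immediate from the definitions. Note that $I_n=\gamma_n\Im(\cA_{n+1}\overline{\cA_n})$, and that $\xi_n$ is the Wronskian of $v$ and $\cA$. The equations for $v$ and $\cA$ therefore give
\[
I_n-I_{n-1}=|\cA_n|^2\Im r_n,\qquad\xi_n-\xi_{n-1}=r_n\cA_nv_n .
\]
Since $|\cA_n|^2\leq CI_n$, we get $I_{n-1}=I_n(1+O(|r_n|))$. By \eqref{eq:v}, also $\xi_{n-1}=\xi_n(1+O(|r_n|))$. The numbers $I_n$ are positive, and $\xi_n\neq0$ because $\zeta_n$ is not real. Now the summability of $r_n$ yields the convergence to non-zero limits. The sequence $\cA_n$ is bounded, and hence so is $v_n$.
\end{proof}

\subsection{Asymptotics and the spectral measure}

\begin{theorem}\label{ac}
Under the assumptions of Sect.~5.3, the limit circle case occurs if $\kappa>1$. If $\kappa\leq1$, then $d\mu=\tau(z)\,dz$ with $\tau$ continuous and positive on $\R$. In this case, uniformly on each compact interval,
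\begin{equation}\label{eq:asym}
P_n(z)=\big(\pi\tau(z)\,a_n\Im m(x_n)\big)^{-1/2}\big(\sin(\vartheta_n(z)+\chi(z))+o(1)\big),
\end{equation}
where $\vartheta_n$ is given by \eqref{eq:zeta}, \eqref{eq:A} and $\chi$ is continuous.
\end{theorem}

\begin{proof}
By Lemma~\ref{wr}, all solutions of \eqref{eq:J} with real $z$ are $O(n^{-\kappa/2})$. For $\kappa>1$ this means the limit circle case.

Let $\kappa\leq1$. Apply Lemma~\ref{wr} to $v_n=n^{\kappa/2}P_n(z)$ and put $\Omega=\xi_\infty I_\infty^{-1/2}$. Formula \eqref{eq:v} gives
\begin{equation}\label{eq:v2}
v_n=|\Omega|\big(\alpha_n\Im m(x_n)\big)^{-1/2}\big(\sin(\vartheta_n+\pi-\arg\Omega)+o(1)\big).
\end{equation}
So it suffices to show that $d\mu=\pi^{-1}|\Omega(z)|^{-2}dz$.

We use a version of Carmona's formula \cite{Car}. For $\Im\zeta>0$ let $\tilde J_n$ be the matrix $J_n$ with $a_n\bar\zeta$ added to its last diagonal entry. Then $f(z)=\langle(\tilde J_n-z)^{-1}e_1,e_1\rangle$ is a rational Herglotz function without real poles. On the real axis, by the resolvent identity and Cramer's rule,
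\[
\frac{\Im f(z)}\pi=\frac{a_n\Im\zeta}\pi\,|\langle(\tilde J_n-z)^{-1}e_1,e_n\rangle|^2
=\frac{\Im\zeta}{\pi a_n|P_{n+1}(z)-\zeta P_n(z)|^2}=:\tau_n(z).
\]
Expanding $f$ at infinity, we see that $\tau_n\,dz$ has the same moments as $\mu$ up to the order $2n-2$. Since $\mu$ is determined by its moments, $\tau_n\,dz\to d\mu$ weakly, for any choice of $\zeta$ depending on $n$ but not on $z$.

Take $\zeta=(n/(n+1))^{\kappa/2}m(x_n)$. Then
\[
\tau_n=\frac{(1+o(1))\Im m(x_n)}{\pi\alpha_n|v_{n+1}-m(x_n)v_n|^2}.
\]
On the other hand, $\zeta_n-m(x_n)\to0$, the sequence $v$ is bounded, and
\[
|v_{n+1}-\zeta_nv_n|^2=\frac{|\xi_n|^2\Im\zeta_n}{\gamma_nI_n}=\frac{|\Omega|^2\Im m(x_n)}{\alpha_n}\,(1+o(1)).
\]
Thus $\tau_n\to\pi^{-1}|\Omega|^{-2}$ uniformly on compact intervals. This identifies $\mu$ and turns \eqref{eq:v2} into \eqref{eq:asym}.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

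The first row of the table follows from Proposition~\ref{ric} and Theorem~\ref{ac}. By Proposition~\ref{phase}, almost every $E$ with $\LL(E)>0$ belongs to $\Ep$ and satisfies $L(E)=\LL(E)$. So Theorem~\ref{main1} applies in the second and third rows, and it gives their entries for $\kappa>1$. For $\kappa\leq1$ the spectrum is $\R$ in the second row by Theorem~\ref{dense}, and it is discrete in the third row by Proposition~\ref{gap}. \qed

\end{document}
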